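\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DFR}{\operatorname{DFR}}
\newcommand{\ov}{\operatorname{ov}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Two rounds of majority]{Two rounds of majority: the error floor of quasi-cyclic MDPC codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cryptosystem BIKE decrypts by running a majority process, called bit flipping, on a random quasi-cyclic code of length $n$. Both the parity checks and the error have weight of order $\sqrt n$. Security depends on how often this process fails, and the existing estimates beyond the first round rest on independence assumptions or Markov models.

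In this paper, we determine the failure rate asymptotically, with no such assumption. For almost every key, two rounds fail with probability $\exp(-\Theta(\sqrt n\log n))$, and no decoder has an exponent of larger order. Two rounds also correct \emph{every} error of weight $c\sqrt n$. This is the optimal order, and it removes the factor $\log n/\log\log n$ from a bound of Tillich. For moderate error weights, we prove that every failure involves a large overlap with a near-codeword or a low-weight codeword. Finally, the failure rate stays below $\exp(-n^{1/2-\eps})$ for errors so heavy that each check has only a vanishing advantage over a coin toss.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bit flipping}

Gallager's bit flipping algorithm \cite{gallager} is one of the oldest iterative decoders. Misoczki, Tillich, Sendrier and Barreto \cite{mtsb} brought it into cryptography by using a quasi-cyclic moderate-density parity-check (QC-MDPC) code as a secret key. Their construction is the basis of BIKE \cite{bike}.

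\begin{definition}[Bit flipping on a QC-MDPC code]
A \textbf{key} is a pair $(H_0,H_1)$ of $v$-element subsets of $\Z_r$. The \textbf{bits} form the set $V=\{0,1\}\times\Z_r$, of size $n=2r$, and the \textbf{checks} are the elements of $\Z_r$. The bit $b=(a,p)$ belongs to the $v$ checks in $N(b):=p+H_a$.

Given a set of errors $E\subset V$, a check is \textbf{unsatisfied} if it contains an odd number of errors. The set of unsatisfied checks is the \textbf{syndrome}. In one \textbf{round}, all bits with more than $v/2$ unsatisfied checks are flipped simultaneously. We write $E_j$ for the set of errors left after $j$ rounds.
\end{definition}

This is a form of majority dynamics. Let $s_E(z)=-1$ if $z$ is unsatisfied and $s_E(z)=1$ otherwise. Each check $z\in N(b)$ casts the vote $s_{E\setminus\{b\}}(z)$ on $b$, and we call a vote of $-1$ \emph{wrong}. The bit becomes correct if most of its votes are right, becomes an error if most are wrong, and keeps its state in a tie.

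Throughout, $K\ge1$ is a fixed constant and
\[
K^{-1}\sqrt r\le v\le K\sqrt r .
\]
For a given key, the \emph{decoding failure rate} $\DFR_j(t)$ is the probability that $E_j\ne\varnothing$ when $E$ is a uniformly random set of $t$ bits. It is non-increasing in $j$. We set
\[
\kappa:=v^2/r,\qquad \mu:=vt/r,\qquad \beta:=e^{-2\mu}.
\]
The \emph{load} $\mu$ is the expected number of errors in a check, and $\beta$ is approximately the expected value of a vote. The smallest BIKE instance has $(r,v,t)=(12323,71,134)$, so that $\kappa\approx.41$ and $\mu\approx.77$.

\subsection{Decoding failures and the error floor}

Failures reveal information about the key \cite{gjs}, so they must be extremely rare, far too rare to be measured. NIST cited the state of the failure analysis when it selected HQC rather than BIKE \cite{nist}.

To our knowledge, the unconditional upper bounds all come from the analysis of a single round. Tillich \cite{tillich} showed that one round corrects every pattern of $O(\sqrt n\log\log n/\log n)$ errors. Santini, Battaglioni, Baldi and Chiaraluce \cite{santini} gave a computable bound on $\DFR_1$. But one round fails as soon as one bit sees a wrong majority. In the usual binomial model this has probability $\exp(-\Theta(\beta^2v))$, and later rounds are needed to do better.

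Tillich \cite{tillich} treated two rounds under an independence assumption. Later work uses Markov models and simulation \cite{sv,vasseur,arpin22,arpin25}. It finds an \emph{error floor}, which it attributes to certain near-codewords created by the cyclic symmetry. The same symmetry obstructs the classical expander argument \cite{sipser}, since the key has too little randomness for a direct union bound over error patterns. How small is the failure rate of the iterated decoder, and how many errors is it guaranteed to correct?

\subsection{Main result}

In Definition \ref{def:typical} we single out a class of \emph{typical} keys. A uniformly random key is typical with probability $1-r^{-\omega(1)}$.

\begin{theorem}[The error floor]\label{thm:main}
Fix $\eps>0$ and let $r$ be sufficiently large. For every typical key and every $t\le K\sqrt r$,
\[
\DFR_2(t)\le\exp\left(-(1-\eps)\frac{\beta}{2(1+\kappa)}\,v\log v\right).
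\]
If moreover $t\ge v$, then any decoder that sees only the key and the syndrome fails with probability at least $\exp(-(1+\eps)v\log v)$. Thus for $v\le t\le K\sqrt r$ and all $j\ge2$,
\[
\DFR_j(t)=\exp\bigl(-\Theta(\sqrt n\log n)\bigr).
\]
\end{theorem}

The new part is the upper bound, which holds at every constant load. The lower bound is a known consequence of the existence of low-weight codewords \cite{vasseur,baldi}, and we include its short proof.

\subsubsection*{Notation for asymptotics}
All limits are taken as $r\to\infty$, and logarithms are natural. Implied constants and rates of convergence depend only on $K$ and, where it appears, on $\eps$.

\begin{remark}
Our results are asymptotic, concern a fixed typical key, and use the threshold $v/2$. They do not certify a numerical failure rate for BIKE, whose decoder uses tuned thresholds and whose security proof averages over all keys.
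\end{remark}

\subsection{Relations with near-codewords}

For $a,c\in\{0,1\}$ and $y\in\Z_r$, define the \emph{critical set}
\[
D(a,c,y):=\{a\}\times(y+H_c).
\]
The sets $D(a,a,y)$ are Vasseur's \emph{near-codewords} \cite{vasseur}. The set $D(0,1,y)\cup D(1,0,y)$ has empty syndrome, so it is a codeword of weight $2v$. Let $\ov(E)$ be the largest size of the intersection of $E$ with a critical set. The next theorem involves no randomness in the error.

\begin{theorem}[Worst-case errors]\label{thm:worst}
Fix $\eps>0$, let $r$ be sufficiently large, and let the key be typical.
\begin{enumerate}
\item[(a)] If $\ov(E)+\kappa|E|\le(1/2-\eps)v$, then $E_2=\varnothing$.
\item[(b)] Let $\kappa\le1/2-2\eps$ and let $D$ be a near-codeword. Suppose that $|E\cap D|\ge(1/2+\eps)v+\kappa|E|$ and that $E$ meets every other critical set in at most $\eps v/2$ bits. Then $|E_j\triangle D|=o(v)$ uniformly in $j\ge1$, so the decoder never succeeds.
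\end{enumerate}
\end{theorem}

Since $\kappa t=\mu v$, part (a) says that at any fixed load below $1/2$, every failure has an overlap of order $v$ with a critical set. As $\ov(E)\le|E|$, it also gives the following.

\begin{corollary}\label{cor:radius}
For a typical key and large $r$, two rounds correct every pattern of at most $(1/2-\eps)v/(1+\kappa)$ errors.
\end{corollary}

This improves Tillich's radius by a factor of order $\log n/\log\log n$. It is optimal up to a constant, because the two halves of a codeword of weight $2v$ have the same syndrome. Theorem \ref{thm:worst} also identifies the constant in the error floor as the load tends to zero.

\begin{corollary}\label{cor:sharp}
Suppose that $t\ge v$ and $\mu\le1/2-2\eps$. For a typical key, large $r$ and all $j\ge2$,
\[
v^{-(1/2+\mu+2\eps)v}\le\DFR_j(t)\le v^{-(1/2-\mu-2\eps)v}.
\]
\end{corollary}

\subsection{A ``Power of Few'' for heavy errors}

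Tran and Vu \cite{tranvu} showed that majority dynamics on a random graph turns a very small advantage into unanimity. Bit flipping behaves similarly when the load grows. The average of $v$ votes fluctuates by about $v^{-1/2}$, and the advantage $\beta$ falls to this level at $\mu=\frac14\log v$. The failure rate stays close to the floor almost up to that point.

\begin{theorem}[Heavy errors]\label{thm:heavy}
Fix $0<\eps<1/4$ and let $r$ be sufficiently large. For every typical key and every $t$ with $\mu\le(1/4-\eps)\log v$,
\[
\DFR_2(t)\le\exp(-v^{1-\eps}).
\]
\end{theorem}

At the top of this range, the one-round exponent $\beta^2v$ is only $v^{4\eps}$.

\subsection{Open questions}

We expect the restriction on the load in Theorem \ref{thm:worst}(a) to be unnecessary, if one accepts a smaller constant.

\begin{conjecture}
For every $K$ there is $c>0$ such that, for a $1-o(1)$ fraction of keys, two rounds correct every $E$ with $|E|\le K\sqrt r$ and $\ov(E)\le cv$.
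\end{conjecture}

Averaging over keys brings in rare keys that our theorems exclude, such as those concentrated in a short arc of $\Z_r$ \cite{wang}.

\begin{question}
What is the order of $\log\E[\DFR_j(t)]$ for a uniformly random key at constant load?
\end{question}

Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:worst} treats worst-case errors, and Section \ref{sec:heavy} proves Theorem \ref{thm:heavy}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Overview}

We use the following notation.
\begin{itemize}
\item $\Gamma:=\log r$, $m:=\lceil\Gamma^3\rceil$ and $k:=\lceil v/\Gamma^3\rceil$.
\item For $B\subset V$, a check is \emph{private} if it contains exactly one bit of $B$. The set of private checks is $Z_B$.
\item A \emph{key element} is a pair $(a,x)$ with $x\in H_a$.
\item A \emph{coincidence} consists of two distinct bits $b=(a,p)$, $e=(c,p')$ and a common check $z=p+x=p'+x'$, where $x\in H_a$ and $x'\in H_c$. It uses two distinct key elements: $(a,x)$ on the side of $b$, and $(c,x')$ on the side of $e$.
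\item A family of coincidences is \emph{scattered} if any two members that share a key element join the same two bits.
\end{itemize}

\begin{definition}\label{def:typical}
A key is \textbf{typical} if it has the following properties.
\begin{enumerate}
\item[(K1)] $|N(b)\cap N(b')|\le\Gamma$ for all distinct bits $b,b'$.
\item[(K2)] $\bigl|\sum_{x\in H_a}e^{2\pi i\xi x/r}\bigr|\le\Gamma\sqrt v$ for $a\in\{0,1\}$ and all $\xi\in\Z_r\setminus\{0\}$.
\item[(K3)] For any two disjoint sets of $m$ bits, every scattered family of coincidences between them has at most $(1+\Gamma^{-1/2})\kappa m^2$ members.
\end{enumerate}
\end{definition}

Lemma \ref{lem:typical} in the appendix shows that almost all keys are typical. From now on we fix one. By (K1), two distinct critical sets share at most $\Gamma$ bits, and two distinct checks share at most $2\Gamma$ bits. Also, each $b\in B$ has at most $\Gamma|B|$ checks outside $Z_B$.

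The main idea comes from Tran and Vu \cite[Lemma 2.3]{tranvu}. To control dependent majority decisions, they fix a candidate set of vertices that end up with the wrong color, add up the local majorities over this set, and take a union bound over the candidates. They finish with a shrinking statement that holds for all colorings at once. In our setting, the summation reads
\begin{equation}\label{eq:sum}
B\subset E_1\quad\Longrightarrow\quad\sum_{b\in B}\sum_{z\in N(b)}s_{E\setminus\{b\}}(z)\le0 .
\end{equation}
One bad bit is too likely an event for our purposes, but $k$ bad bits are not. Thus \eqref{eq:sum} takes the place of the independence assumption in Tillich's two-round scheme \cite{tillich}.

Tran and Vu bound their sum by a Chernoff argument over independent edges, and the later work of Goel and Sah \cite{goelsah} also takes place in $G(n,p)$. Our graph has only $2v$ random parameters, so we need different estimates. The proof has three steps.
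\begin{enumerate}
\item No set of $\sigma$ errors can spoil more than $(1+\kappa)k\sigma+o(kv)$ private votes of a set of $k$ bits.
\item Except with the probability in the theorem, fewer than $k$ errors survive the first round.
\item The second round removes any set of fewer than $k$ errors.
\end{enumerate}

\subsection{Step 1 - The influence of a set of errors}

Consider a coincidence between $b=(a,p)$ and $e=(c,p')$, and put $y:=p'-x=p-x'$. Then
\[
e=(c,y+x)\in D(c,a,y),\qquad b=(a,y+x')\in D(a,c,y).
\]
We call $D=D(c,a,y)$ the \emph{carrier} of the coincidence and $D^*:=D(a,c,y)$ its \emph{partner}. A coincidence is determined by its two bits and its carrier. The following proposition is the core of the paper.

\begin{proposition}\label{prop:influence}
Let $|B|=k$, and let $U\subset V\setminus B$ satisfy $|U|\le K^2v$. Let $\mathcal D$ be a collection of critical sets, each containing at most $u$ bits of $U$. The number of coincidences between $B$ and $U$ with check in $Z_B$ and carrier in $\mathcal D$ is at most
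$k\bigl(\kappa|U|+u+o(v)\bigr)$. In particular,
\begin{equation}\label{eq:influence}
\sum_{e\in U}|N(e)\cap Z_B|\le k\bigl(\kappa|U|+\ov(U)+o(v)\bigr).
\end{equation}
\end{proposition}

A direct union bound over $B$ and $U$ is too expensive, so we pass to samples of size $m$. Sampling to reduce the cost of a union bound is a standard device, which goes back to Maurey's empirical method. See \cite{ks} for related questions on random Cayley graphs. The point here is that a random sample of coincidences is almost scattered, unless a check or a critical set prevents this.

\begin{lemma}\label{lem:sample}
Let $B,U$ be disjoint sets of at least $k$ bits each. Let $\mathcal C$ be a family of coincidences between them such that, for each bit and each key element, at most $v^{2/3}$ members involve both. Then $|\mathcal C|\le(1+o(1))\kappa|B||U|$.
\end{lemma}

\begin{proof}
Choose independent uniform $m$-subsets $B'\subset B$ and $U'\subset U$. A member of $\mathcal C$ is \emph{sampled} if its bits lie in $B'$ and $U'$. This has probability $m^2/(|B||U|)$.

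Condition on a given member, with bits $b$ and $e$, being sampled, and fix one of its two key elements. The members that use this element and join a different pair of bits are of three kinds.
\begin{itemize}
\item At most $v^{2/3}$ contain $b$, and each is sampled with probability at most $m/|U|$.
\item At most $v^{2/3}$ contain $e$, and each is sampled with probability at most $m/|B|$.
\item At most $v^{2/3}|B|$ contain neither, and each is sampled with probability at most $m^2/(|B||U|)$.
\end{itemize}
Summing over both key elements, the probability that some such member is sampled is at most $6v^{2/3}m^2/k=o(1)$.

The sampled members for which this does not happen form a scattered family. Its expected size is $(1-o(1))|\mathcal C|m^2/(|B||U|)$. By (K3), its size is always at most $(1+o(1))\kappa m^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:influence}]
We may assume $u\le v$. If $|U|<k$, then (K1) bounds the count by $\Gamma k^2=o(kv)$, so assume $|U|\ge k$.

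Let $L:=v^{3/5}$. Call a check \emph{heavy} if it contains more than $L$ bits of $U$. Call a critical set $D$ \emph{heavy} if $|U\cap D|>L$ or $|B\cap D^*|>L$. By Lemma \ref{lem:disjoint}(b), there are $O(v^{2/5})$ heavy checks and $O(v^{2/5})$ heavy critical sets. We split the coincidences to be counted into three groups.

\emph{Heavy checks.} A private check contains one bit of $B$. By Lemma \ref{lem:disjoint}(a), the heavy private checks therefore support at most $|U|+O(\Gamma v^{4/5})=o(kv)$ coincidences.

\emph{Heavy carriers.} At most $|U\cap D|\,|B\cap D^*|$ coincidences have carrier $D$. Distinct carriers have distinct partners. By Lemma \ref{lem:disjoint}(a), the heavy carriers in $\mathcal D$ contribute at most
\[
u\sum_{D\text{ heavy}}|B\cap D^*|\le u\bigl(k+O(\Gamma v^{4/5})\bigr)=uk+o(kv).
\]

\emph{The rest.} Fix $b\in B$ and a key element. If the element is used on the side of $b$, then the check is determined, and there are at most $L$ choices of $e$. If it is used on the side of $e$, then the carrier is determined, and again there are at most $L$ choices.

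Now fix $e\in U$ and a key element. If the element is used on the side of $e$, then the check is determined. This check is private, so $b$ is determined too. If it is used on the side of $b$, then the carrier $D$ is determined, and there are at most $L$ choices of $b\in B\cap D^*$.

Since $2L\le v^{2/3}$ for large $r$, Lemma \ref{lem:sample} bounds this group by $\kappa k|U|+o(kv)$. Adding the three bounds proves the first claim. Taking $\mathcal D$ to be the collection of all critical sets gives \eqref{eq:influence}.
\end{proof}

\subsection{Step 2 - First round}

\begin{lemma}\label{lem:round1}
Let $t\le K\sqrt r$. For every fixed set $B$ of $k$ bits,
\[
\Pr(B\subset E_1)\le\exp\left(-(1-o(1))\frac{\beta}{2(1+\kappa)}\,v\log v\right).
\]
\end{lemma}

\begin{proof}
Draw bits $e_1,\dots,e_t$ independently and uniformly. They are distinct with probability at least $e^{-K^2}$, and on this event they form a uniform $t$-set $E$. Define
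\[
f_j(z):=\mathbf 1_{Z_B}(z)\prod_{i\le j,\ e_i\notin B}(-1)^{\mathbf 1[z\in N(e_i)]},
\qquad X_j:=\sum_zf_j(z).
\]
Then $X_0=|Z_B|\ge kv-\Gamma k^2$. If $e_j\in B$, then $X_j=X_{j-1}$. Otherwise
\[
X_j=X_{j-1}-2F_j(e_j),\qquad\text{where }F_j(e):=\sum_{z\in N(e)}f_{j-1}(z).
\]

\emph{Most errors have the average effect.} On each block $\{a\}\times\Z_r$, the function $F_j$ is a convolution and has mean $(v/r)X_{j-1}$. By Parseval's identity and (K2),
\[
\frac1n\sum_{e\in V}\Bigl(F_j(e)-\frac vrX_{j-1}\Bigr)^2\le\frac{\Gamma^2v}{r}\sum_zf_{j-1}(z)^2\le\kappa\Gamma^2k.
\]
Call step $j$ \emph{special} if $e_j\in B$ or $|F_j(e_j)-(v/r)X_{j-1}|>k/\Gamma$. By Chebyshev's inequality, its probability given the past is at most
\[
k/n+\kappa\Gamma^4/k\le\Gamma^8/v.
\]
Hence the number $\sigma$ of special steps satisfies, for every $\sigma_0>0$,
\begin{equation}\label{eq:special}
\Pr(\sigma\ge\sigma_0)\le2^t(\Gamma^8/v)^{\sigma_0}.
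\end{equation}

\emph{A failure needs many special steps.} Suppose that the $e_j$ are distinct and $B\subset E_1$. At most $\Gamma k^2$ terms of \eqref{eq:sum} come from checks outside $Z_B$, and the others add up to $X_t$. Thus $X_t\le\Gamma k^2$. Let $\tau$ be the first $j$ with $X_j\le\Gamma k^2$, and put $\theta:=1-2v/r$.

For $j\le\tau$ we have $X_{j-1}\ge0$. An ordinary step therefore gives $X_j\ge\theta X_{j-1}-2k/\Gamma$. A special step gives
\[
X_j\ge\theta X_{j-1}-2|N(e_j)\cap Z_B|\,\mathbf 1[e_j\notin B].
\]
Let $U$ be the set of bits outside $B$ drawn at special steps up to time $\tau$. Then $\ov(U)\le|U|\le\sigma\le K^2v$. Since $\theta^t=(1+o(1))\beta$, the bound \eqref{eq:influence} yields
\[
\Gamma k^2\ge X_\tau\ge\theta^tX_0-\frac{2tk}{\Gamma}-2\sum_{e\in U}|N(e)\cap Z_B|
\ge\beta kv-2(1+\kappa)k\sigma-o(kv).
\]
It follows that $\sigma\ge(\beta-o(1))v/(2(1+\kappa))$. The lemma now follows from \eqref{eq:special}, because $\beta/(1+\kappa)=\Omega(1)$ and $t=O(v)$.
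\end{proof}

\subsection{Step 3 - Second round}

The last step is the classical majority-logic bound used in \cite{tillich}. It holds for every set of errors, so it applies to $E_1$ however that set depends on the key.

\begin{lemma}\label{lem:round2}
If $|E_1|<v/(2\Gamma)$, then $E_2=\varnothing$.
\end{lemma}

\begin{proof}
A wrong vote on $b$ comes from a check that contains an error other than $b$. By (K1), there are at most $\Gamma|E_1|<v/2$ such checks.
\end{proof}

\subsection{Wrapping up the proof of Theorem \ref{thm:main}}

If $E_2\ne\varnothing$, then by Lemma \ref{lem:round2} the set $E_1$ contains some set $B$ of $k$ bits. There are at most $n^k=e^{o(v)}$ choices of $B$, so Lemma \ref{lem:round1} gives the upper bound.

For the lower bound, let $C$ be a codeword of weight $2v$. Consider the $t$-sets $E$ with $|E\cap C|=v$. The map $E\mapsto E\triangle C$ splits them into pairs with equal syndromes, so any decoder fails on at least half of them on average. By Lemma \ref{lem:overlap}, these sets have total probability at least $v^{-v}e^{-O(v)}$. \qed

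\section{Some Results on Worst-case Errors}\label{sec:worst}

Proposition \ref{prop:influence} holds for all $B$ and $U$ simultaneously, so it also applies to errors chosen by an adversary who knows the key.

\begin{proof}[Proof of Theorem \ref{thm:worst}]
In both parts $\kappa|E|\le(1/2-\eps)v$, and hence $|E|\le K^2v$. Whenever a set $B$ is chosen below, we put $U:=E\setminus B$.

(a) Suppose that $E_1$ contains a set $B$ of $k$ bits. Every $b\in B$ receives at least $v/2$ wrong votes. All but $\Gamma k$ of them come from private checks, and each such check contains a bit of $U$. So there are at least $k(v/2-o(v))$ coincidences between $B$ and $U$ with check in $Z_B$. By \eqref{eq:influence}, there are at most $k((1/2-\eps)v+o(v))$. This contradiction shows that $|E_1|<k$, and Lemma \ref{lem:round2} gives $E_2=\varnothing$.

(b) Write $D=D(a,a,y)$, so that $D^*=D$. Apply Proposition \ref{prop:influence} with $\mathcal D$ consisting of all the other critical sets. For any set $B$ of $k$ bits, the number of coincidences between $B$ and $U$ with check in $Z_B$ and carrier different from $D$ is at most
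\begin{equation}\label{eq:others}
k\bigl(\kappa|E|+\eps v/2+o(v)\bigr).
\end{equation}

Suppose first that $B\subset E_1\setminus D$. As in (a), we find $k(v/2-o(v))$ coincidences. None has carrier $D$, since $B\cap D^*=\varnothing$. This contradicts \eqref{eq:others}, so $|E_1\setminus D|<k$.

Suppose next that $B\subset D\setminus E_1$, and let $b=(a,y+x')\in B$. Each $e=(a,y+x)\in U\cap D$ shares the check $y+x+x'$ with $b$, and these checks are distinct. At least $|E\cap D|-k-\Gamma k$ of them are private. Since $b\notin E_1$, at most $v/2$ of them vote wrongly.

Each remaining check contains an even number of bits of $U$, and hence a second bit $e'\ne e$ of $U$. The coincidence between $b$ and $e'$ at this check uses $(a,x)$ on the side of $b$. Its carrier cannot be $D$, as that would force $e'=(a,y+x)=e$. Summing over $b$, we obtain at least $k(\kappa|E|+\eps v-o(v))$ coincidences, again contradicting \eqref{eq:others}. So $|D\setminus E_1|<k$.

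We now have $|E_1\cap D|\ge v-k$ and $|E_1|\le v+k$. Moreover, $E_1$ meets every other critical set in at most $\Gamma+k$ bits. As $\kappa\le1/2-2\eps$, the set $E_1$ satisfies the hypotheses of (b). By induction, $|E_j\triangle D|<2k$ for all $j\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
By Theorem \ref{thm:worst}(a), a failure requires $\ov(E)>(1/2-\mu-\eps)v$. There are $4r$ critical sets, and $t/n=\mu/(2v)\le1/v$. So this event has probability at most $4r\,2^vv^{-(1/2-\mu-\eps)v}$, which proves the upper bound.

For the lower bound, note that $t\ge v$ gives $\kappa\le\mu\le1/2-2\eps$. Fix a near-codeword $D$ and let $u:=\lceil(1/2+\mu+\eps)v\rceil\le v$. By Lemma \ref{lem:overlap}, we have $|E\cap D|=u$ with probability at least $v^{-u}e^{-O(v)}$.

Given this event, $E\setminus D$ is a uniform $(t-u)$-subset of $V\setminus D$. The probability that it meets some critical set in $\eps v/4$ or more bits is at most $4r\,2^v(t/(n-v))^{\eps v/4}=o(1)$. Otherwise $E$ meets each critical set other than $D$ in at most $\eps v/4+\Gamma\le\eps v/2$ bits, and Theorem \ref{thm:worst}(b) applies.
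\end{proof}

\section{Heavy Errors: Proof of Theorem \ref{thm:heavy}}\label{sec:heavy}

When $\beta$ is small, Step 2 is wasteful: it ignores that the effect of a special error is damped by all the other errors. We recover this damping by taking a high moment of the sum in \eqref{eq:sum}. Only (K1) is used in this section, and that property can be tested in polynomial time.

Assume $t\ge1$. Let each bit be an error independently with probability $t/n=\mu/(2v)$. The event $|E|=t$ has probability at least $1/(n+1)$, since $t$ is a mode of the binomial distribution. Set
\[
k':=\lceil v^{1-\eps}\rceil,\quad M:=2\lceil v^{1-\eps/2}\rceil,\quad\rho:=v^{-\eps/3},\quad\vartheta:=1-\mu/v,\quad\beta_0:=\vartheta^{2v}.
\]
Note that $\beta_0=(1+o(1))\beta\ge v^{-1/2+2\eps}/2$.

\begin{proposition}\label{prop:heavy}
In the independent model, $\Pr(B\subset E_1)\le e^{-M}$ for every set $B$ of $k'$ bits.
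\end{proposition}

Granting this, Lemma \ref{lem:round2} and a union bound over $B$ give
\[
\DFR_2(t)\le(n+1)n^{k'}e^{-M}\le\exp(-v^{1-\eps}),
\]
which proves the theorem.

\begin{proof}[Proof of Proposition \ref{prop:heavy}]
Condition on $E\cap B$, and let $U:=E\setminus B$. Let $\varphi(z)$ be the number of bits of $B$ in the check $z$. The sum in \eqref{eq:sum} has the form
\[
X=\sum_z w(z)s_U(z),
\]
where $w$ is now fixed, $|w|\le\varphi$, and $w=1$ on $Z_B$. We have $\sum_z\varphi(z)=k'v$. By (K1),
\[
\sum_{z\notin Z_B}\varphi(z)\le\Gamma k'^2,\qquad\sum_z\varphi(z)^2\le k'v+\Gamma k'^2\le2k'v.
\]
Every check has $2v$ bits, so $\beta_z:=\E s_U(z)=\vartheta^{2v-\varphi(z)}$ lies in $[\beta_0,2\beta_0]$. Therefore $\E X\ge\beta_0(k'v-3\Gamma k'^2)\ge\beta_0k'v/2$. We bound
\begin{equation}\label{eq:moment}
\E(X-\E X)^M\le\sum_{z_1,\dots,z_M}\prod_l\varphi(z_l)\,\Bigl|\E\prod_l\bigl(s_U(z_l)-\beta_{z_l}\bigr)\Bigr|.
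\end{equation}
For a given tuple, let $J$ be the set of indices $l$ such that $z_l$ occurs exactly once, and let $R$ be its complement. A factor with $l\in R$ is at most $2$ in absolute value.

\emph{Damping.} For $l\in J$, let $S_l$ be the set of bits outside $B$ that lie in $z_l$ and in another check of the tuple. Then $|S_l|\le2\Gamma M$, so $\vartheta^{-|S_l|}\le1+\rho$. The other bits of $z_l$ outside $B$ occur in no other factor. Averaging over them replaces the $l$th factor by
\[
\beta_{z_l}\bigl(\vartheta^{-|S_l|}(-1)^{|U\cap S_l|}-1\bigr).
\]
Call $l\in J$ \emph{clean} if $z_l$ shares no bit of $U$ with any $z_{l'}$, $l'\ne l$. The new factor has absolute value at most $6\beta_0\rho$ if $l$ is clean, and at most $6\beta_0$ in any case. If $Q$ denotes the number of clean indices, the absolute value in \eqref{eq:moment} is thus at most
\begin{equation}\label{eq:damped}
2^{|R|}(6\beta_0)^{|J|}\,\E\rho^Q.
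\end{equation}

\emph{The sum over $J$.} Fix $R$ and $(z_l)_{l\in R}$. The bound \eqref{eq:damped} is nonnegative, so we may sum it over all $(z_l)_{l\in J}$, distinct or not. Up to the factor $(k'v)^{|J|}$, this amounts to drawing these checks independently from the law $\varphi/(k'v)$, independently of $U$.

Join two indices if their checks share a bit of $U$, and properly $2$-color a spanning forest of this graph. One color class contains at least half of the non-clean indices of $J$. Let $\Lambda$ be the set of those indices. Then $Q\ge|J|-2|\Lambda|$, so
\[
\rho^Q\le\rho^{Q/2}\le\rho^{|J|/2-|\Lambda|}.
\]
Moreover, every index in $\Lambda$ is joined to an index outside $\Lambda$.

We bound the probability of this last event for a fixed $\Lambda\subset J$. Let $T$ be the number of bits of $U$ in the checks $z_l$, $l\notin\Lambda$. By (K1), a check drawn from $\varphi/(k'v)$ contains a given bit outside $B$ with probability at most $\Gamma/v$. So the event has probability at most $\E(T\Gamma/v)^{|\Lambda|}$.

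The variable $T$ is dominated by a binomial variable of mean $\mu M$. Hence $\E e^{T/(\mu+1)}\le e^{2M}$, and $\E T^i\le e^{2M}((\mu+1)M)^i$ for all $i\le M$. Since $(\mu+1)M\Gamma/v\le\rho$, the event has probability at most $e^{2M}\rho^{|\Lambda|}$.

There are $2^{|J|}$ choices of $\Lambda$, so on average over the drawn checks, $\E\rho^Q$ is at most $e^{2M}(2\sqrt\rho)^{|J|}$. Including the factor $(6\beta_0k'v)^{|J|}$, the sum over $J$ contributes at most
\[
e^{2M}A^{|J|},\qquad\text{where }A:=12\beta_0k'v\sqrt\rho.
\]

\emph{The sum over $R$.} Let $j:=|R|$. The total weight $\prod\varphi(z_l)$ of the $j$-tuples in which no check occurs exactly once is $j!$ times the coefficient of $x^j$ in $\prod_z(e^{\varphi(z)x}-\varphi(z)x)$. As $e^y-y\le e^{y^2}$, this weight is at most $j!\,x^{-j}e^{2k'vx^2}$ for every $x>0$. Choosing $x^2=M/(2k'v)$ gives the bound $e^M(2Mk'v)^{j/2}$. Since
\[
\frac{M}{\beta_0^2k'v}=O(v^{-7\eps/2})=o(\rho),
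\]
we have $2\sqrt{2Mk'v}\le A$. Including the factor $2^{|R|}$, the sum over $R$ contributes at most $e^MA^{|R|}$.

There are $2^M$ choices of $R$, so \eqref{eq:moment} is at most $(2e^3A)^M$. By \eqref{eq:sum} and Markov's inequality,
\[
\Pr(B\subset E_1)\le\Pr(X\le0)\le(48e^3\sqrt\rho)^M\le e^{-M}.\qedhere
\]
\end{proof}

\appendix

\section{Some Preliminary Results}

\begin{lemma}\label{lem:typical}
A uniformly random key is typical with probability $1-r^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Suppose (K1) fails. Then $|H_a\cap(H_c+d)|>\Gamma$ for some $a,c,d$, with $d\ne0$ if $a=c$. The pairs $\{(a,x),(c,x-d)\}$ of key elements form a graph with maximum degree at most $2$ and at least $\Gamma/2$ edges. It contains $\ell:=\lceil\Gamma/6\rceil$ disjoint edges. This has probability at most
\[
4r\binom r\ell(v/r)^{2\ell}\le4r(eK^2/\ell)^\ell=r^{-\omega(1)}.
\]

For (K2) and (K3), draw the $2v$ key elements one at a time, independently and uniformly in their blocks. They are distinct with probability at least $e^{-2K^2}$, and on this event the key is uniform. It therefore suffices to work in this model. Property (K2) follows from Hoeffding's inequality and a union bound over $a$ and $\xi$.

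For (K3), fix the two sets of $m$ bits. Let $Y_i$ be the number of coincidences between them that use the $i$th draw together with an earlier draw. There are at most $m^2v^2$ potential coincidences. Each occurs with probability $1/r$ given the draws that precede its later one. Hence
\[
\sum_i\E[Y_i\mid\text{earlier draws}]\le\kappa m^2.
\]
The Chernoff bound for adapted variables in $[0,2]$ gives
\[
\Pr\Bigl(\sum_i\min\{Y_i,2\}>(1+\Gamma^{-1/2})\kappa m^2\Bigr)\le e^{-\kappa m^2/(6\Gamma)}=e^{-\Omega(\Gamma^5)}.
\]
A key element is used by at most two coincidences of a given pair of bits, once on each side. So every scattered family has at most $\sum_i\min\{Y_i,2\}$ members. Finally, there are at most $n^{2m}=e^{O(\Gamma^4)}$ choices of the two sets.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $|W|\le K^2v$, and consider a family of sets $A_i$ whose pairwise intersections have size at most $2\Gamma$.
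\begin{enumerate}
\item[(a)] Any $h$ of the sets satisfy $\sum_i|A_i\cap W|\le|W|+\Gamma h^2$.
\item[(b)] Only $O(v^{2/5})$ of the sets satisfy $|A_i\cap W|>v^{3/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Bonferroni's inequality. If there were $h=\lceil2K^2v^{2/5}\rceil$ sets as in (b), then (a) would give $2K^2v\le K^2v+O(\Gamma v^{4/5})$, which is false for large $r$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $v\le t\le K\sqrt r$, let $D\subset V$ have at most $2v$ bits, and let $u\le\min\{|D|,t\}$ be a nonnegative integer. A uniform $t$-set $E$ satisfies $\Pr(|E\cap D|=u)\ge v^{-u}e^{-O(v)}$.
\end{lemma}

\begin{proof}
Since $t!/(t-u)!\ge(t/e)^u$, the probability is at least
\[
\binom{n-|D|}{t-u}\Big/\binom nt\ge\Bigl(\frac t{en}\Bigr)^u\Bigl(1-\frac{2v+t}n\Bigr)^t.
\]
The last factor is $\Omega(1)$, and $t/n\ge\kappa/(2v)$.
\end{proof}

\end{document}
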